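\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\be}{\mathbf e}
\newcommand{\MM}{{\boldsymbol M}}
\newcommand{\NN}{{\boldsymbol N}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\br}{{\boldsymbol r}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\ptrop}{\overline{\operatorname{trop}}}
\newcommand{\quot}{\twoheadleftarrow}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{eg}{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title{Tropical flags via optimal bases}
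\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brandt, Eur, and Zhang showed that the tropical incidence-Pl\"ucker relations, valuated flag matroids, coherent flag matroidal subdivisions, and flags of projective tropical linear spaces all describe the same objects. We give a short, self-contained proof, with loops and points at infinity allowed. The main step reads off from a failed exchange inequality a linear weight whose optimal bases are not nested. This produces a vertex of the subdivision strictly inside the sphere circumscribing the base polytope.
\end{abstract}

\maketitle

\section{Introduction}

An inclusion of linear subspaces can be recognized from quadratic relations between their Pl\"ucker coordinates. Tropically, Pl\"ucker vectors become valuated matroids \cite{DW92a}, and a valuated matroid determines both a tropical linear space and a subdivision of a matroid polytope \cite{Spe08}. Inclusion can be expressed in each of these languages, and the main theorem of Brandt, Eur, and Zhang says that the resulting notions agree.

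\begin{maintheorem}[{\cite[Theorem A]{BEZ21}}]\label{thm:A}
Let $\mu_1,\dots,\mu_k$ be valuated matroids on $[n]$ whose underlying matroids form a flag matroid $\MM$, and write $\bmu=(\mu_1,\dots,\mu_k)$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\bmu$ lies on the flag Dressian $FlDr(\MM)$, that is, the tropical incidence-Pl\"ucker relations hold.
\item $\bmu$ is a valuated flag matroid.
\item Every cell of the subdivision $\Delta_\bmu$ that $\bmu$ induces on the base polytope $Q(\MM)$ is the base polytope of a flag matroid.
\item The projective tropical linear spaces satisfy $\ptrop(\mu_1)\subseteq\dots\subseteq\ptrop(\mu_k)$.
\end{enumerate}
See Definitions \ref{def:IP}, \ref{def:val}, \ref{def:subdiv}, and \ref{def:trop} for the terms in (a), (b), (c), and (d), respectively.
\end{maintheorem}

This note gives an elementary proof of Theorem~\ref{thm:A}. The smallest interesting case already shows the mechanism.

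\begin{eg}
Take $n=3$, and let $\mu_1(\{j\})=a_j$ and $\mu_2([3]\setminus\{j\})=b_j$ be real numbers. Then $Q(\MM)$ is the hexagon whose vertices are the permutations of $(2,1,0)$. Its center $(1,1,1)$ is a vertex of $\Delta_\bmu$ exactly when some $u\in\RR^3$ and $i\in[3]$ satisfy
\[
a_i-a_j<u_j-u_i<b_j-b_i\qquad\text{for both } j\neq i.
\]
These intervals are nonempty exactly when $a_j+b_j$ is minimized only at $j=i$. So the incidence-Pl\"ucker relation fails if and only if $\Delta_\bmu$ has a vertex off the circumcircle of the hexagon.
\end{eg}

Our main tool is that the same argument, with one interval for each coordinate, works in general. For $\br=(r_1\le\dots\le r_k)$, put $\rho(\br):=\sum_{p,q=1}^k\min(r_p,r_q)$.

\begin{maintheorem}\label{thm:B}
A sequence $\bmu$ of valuated matroids of ranks $\br=(r_1\le\dots\le r_k)$ is a valuated flag matroid if and only if every vertex $v$ of $\Delta_\bmu$ satisfies $\|v\|^2=\rho(\br)$.
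\end{maintheorem}

Theorem~\ref{thm:B} gives (b)$\iff$(c) without any reference to tropical linear spaces. Condition (d) is handled by one lemma, which also rests on choosing an optimal basis. Apart from the basic notions of matroid theory, we assume only the greedy algorithm and elementary facts about polytopes and their coherent subdivisions.

\subsection{Previous works}
The proof in \cite{BEZ21} goes from (c) back to (b) through (d). For this it describes the closures of dual complexes of M-convex functions in tropical projective space, and proves a five-way characterization of $\ptrop(\mu)$. It draws on discrete convex analysis, the face structure of generalized permutohedra, minors of matroids over hyperfields, and the cocircuit span theorem of Murota and Tamura \cite{MT01}. None of these results is used here.

Haque \cite{Haq12} proved (a)$\iff$(d) in the loopless case, and Jarra and Lorscheid \cite{JL24} proved it over perfect tracts, with linear spaces defined as sets of covectors. Smith \cite{Smi24} generalized the correspondence to tropical extensions of perfect tracts. His criterion allows infinite weights, and its proof rests on a study of the circuits and covectors of initial matroids. For M-convex functions, Brandenburg, Loho, and Smith \cite[Theorem 1.3]{BLS26} proved the analogue of (b)$\implies$(c), and the converse when the ranks differ by one.

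Several ideas below come from earlier work. Proposition~\ref{prop:ab} is the reformulation in \cite[Proposition 4.2.3]{BEZ21}, and testing an inclusion on cocircuits goes back to \cite{Haq12}. Lemma~\ref{lem:perp} is a form of the known orthogonality of vectors and covectors \cite{DW92b,MT01}, and its use of an optimal basis follows the loop criterion of \cite{Spe08}. Lemma~\ref{lem:sphere} is a version of results in \cite[Chapter 1]{BGW03}. The forward half of Theorem~\ref{thm:B} specializes an observation in the proof of \cite[Theorem 4.4.2]{BEZ21}. The converse half uses a strict form of Shioura's minimizer cut \cite{Shi98}, and testing exchange axioms by linear perturbations is a familiar device in discrete convex analysis \cite{Mur03}.

What we contribute is the direct choice of weight in the converse half of Theorem~\ref{thm:B}, and a proof of Lemma~\ref{lem:perp} that treats all boundary strata at once. Together they remove the need for the machinery above.

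\subsection{Organization}
We fix definitions and prove (a)$\iff$(b) in \S\ref{sec:prelim}. The equivalence (b)$\iff$(d) is in \S\ref{sec:trop}. Theorem~\ref{thm:B} and (b)$\iff$(c) are in \S\ref{sec:subdiv}, which is independent of \S\ref{sec:trop}.

\subsection{Notation}
Let $E=[n]$ and $\TT=\RR\cup\{\infty\}$. We use the min convention. For $B\subseteq E$, let $\be_B\in\RR^E$ be its indicator vector, and let $u(B)=\sum_{i\in B}u_i$. We abbreviate $B\cup\{j\}$ and $B\setminus\{i\}$ to $B+j$ and $B-i$. The norm $\|\cdot\|$ is Euclidean.

\section{Preliminaries}\label{sec:prelim}

We recall the exchange inequality in \S\ref{sub:val}, and restate it as an orthogonality relation in \S\ref{sub:IP}.

\subsection{Valuated flag matroids}\label{sub:val}

\begin{defn}\label{def:val}
Let $r\le s$, and let $\mu\colon\binom Er\to\TT$ and $\nu\colon\binom Es\to\TT$ be functions, neither identically $\infty$. The \textbf{bases} of such a function are the sets on which it is finite. We write $\mu\quot\nu$ if, for all bases $I$ of $\mu$ and $J$ of $\nu$ and all $i\in I\setminus J$, some $j\in J\setminus I$ satisfies
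\begin{equation}\label{eq:Ex}\tag{Ex}
\mu(I)+\nu(J)\ \ge\ \mu(I-i+j)+\nu(J-j+i).
\end{equation}
We call $\mu$ a \textbf{valuated matroid} of rank $r$ if $\mu\quot\mu$. Its bases then form its \textbf{underlying matroid} $M$. A sequence $(\mu_1,\dots,\mu_k)$ of valuated matroids is a \textbf{valuated flag matroid} if $\mu_p\quot\mu_q$ whenever $p<q$.
\end{defn}

From now on $\mu$ and $\nu$ are valuated matroids of ranks $r\le s$. For $u\in\RR^E$, set $\mu^u(B):=\mu(B)+u(B)$, and call the minimizers of $\mu^u$ the \textbf{$u$-optimal bases} of $\mu$. Replacing $(\mu,\nu)$ by $(\mu^u,\nu^u)$ adds the same number to both sides of \eqref{eq:Ex}. Hence, if $I$ and $J$ in \eqref{eq:Ex} are $u$-optimal, then so are $I-i+j$ and $J-j+i$. Taking $\nu=\mu$ shows that the $u$-optimal bases of $\mu$ form a matroid, denoted $M^u$.

\subsection{The incidence-Pl\"ucker relations}\label{sub:IP}

Vectors $x,y\in\TT^E$ are \textbf{orthogonal}, written $x\perp y$, if $\min_j(x_j+y_j)$ is $\infty$ or is attained at least twice. Equivalently,
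\begin{equation}\label{eq:perp}\tag{$\perp$}
\text{for each $i$ with $x_i+y_i<\infty$, there is $j\ne i$ with $x_j+y_j\le x_i+y_i$.}
\end{equation}
For $D\in\binom E{r+1}$ and $A\in\binom E{r-1}$, define vectors in $\TT^E$ by
\[
C_\mu(D)_j=\begin{cases}\mu(D-j)&j\in D\\ \infty&j\notin D,\end{cases}
\qquad\qquad
C^*_\mu(A)_j=\begin{cases}\mu(A+j)&j\notin A\\ \infty&j\in A.\end{cases}
\]
Those with a finite entry are the \textbf{valuated circuits} and \textbf{valuated cocircuits} of $\mu$, respectively.

\begin{defn}\label{def:IP}
The \textbf{tropical incidence-Pl\"ucker relations} for $(\mu,\nu)$ require that
\[
\min_{j\in D\setminus A}\big(\mu(A+j)+\nu(D-j)\big)
\]
be $\infty$ or attained at least twice, for all $A\in\binom E{r-1}$ and $D\in\binom E{s+1}$. In other words, every valuated cocircuit of $\mu$ is orthogonal to every valuated circuit of $\nu$. For $\nu=\mu$ these are the tropical Grassmann-Pl\"ucker relations. A sequence $\bmu$ with underlying matroids $\MM$ lies on the \textbf{flag Dressian} $FlDr(\MM)$ if the relations hold for $(\mu_p,\mu_q)$ whenever $p\le q$.
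\end{defn}

The following is (a)$\iff$(b) in Theorem~\ref{thm:A}.

\begin{prop}\label{prop:ab}
We have $\mu\quot\nu$ if and only if every valuated cocircuit of $\mu$ is orthogonal to every valuated circuit of $\nu$.
\end{prop}

\begin{proof}
The $i$-th entry of $C^*_\mu(A)+C_\nu(D)$ is finite exactly when $A=I-i$ and $D=J+i$ for bases $I$ of $\mu$ and $J$ of $\nu$ with $i\in I\setminus J$. That entry is then the left side of \eqref{eq:Ex}. The entries at $j\in J\setminus I$ are the right sides of \eqref{eq:Ex}, and all other entries are $\infty$. So \eqref{eq:perp} is the condition defining $\mu\quot\nu$.
\end{proof}

\section{Projective tropical linear spaces}\label{sec:trop}

In \S\ref{sub:def} we recall the definition of $\ptrop(\mu)$ from \cite{BEZ21}, which proceeds stratum by stratum. In \S\ref{sub:flags} we prove (b)$\iff$(d).

\subsection{Definition by contractions}\label{sub:def}

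For each $S\subsetneq E$, fix a maximal subset $K\subseteq S$ that is independent in $M$. Some basis contains $K$, and every such basis meets $S$ exactly in $K$. The \textbf{contraction} $\mu/S$ is the valuated matroid on $E\setminus S$ given by $X\mapsto\mu(K\cup X)$. Changing $K$ only adds a constant \cite{DW92a}, but we do not need this, since our argument works for any choice.

\begin{defn}\label{def:trop}
Let $\trop(\mu)$ be the set of $x\in\RR^E$ orthogonal to all valuated circuits of $\mu$. The \textbf{projective tropical linear space} of $\mu$ is
\[
\ptrop(\mu):=\bigcup_{S\subsetneq E}\trop(\mu/S)\times\{\infty\}^S .
\]
\end{defn}

This set is invariant under adding multiples of $(1,\dots,1)$, and is usually viewed in the quotient $\PP(\TT^E)$. Inclusions are the same in either setting, so we stay in $\TT^E\setminus\{\infty\}^E$.

\subsection{Flags of projective tropical linear spaces}\label{sub:flags}

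The next statement is (b)$\iff$(d) in Theorem~\ref{thm:A}.

\begin{thm}\label{thm:bd}
We have $\mu\quot\nu$ if and only if $\ptrop(\mu)\subseteq\ptrop(\nu)$.
\end{thm}

All of the work is in the following lemma.

\begin{lem}\label{lem:perp}
If $x\in\ptrop(\mu)$, and $y\in\TT^E$ is orthogonal to every valuated cocircuit of $\mu$, then $x\perp y$.
\end{lem}

\begin{proof}
Let $S=\{j: x_j=\infty\}$, with $K\subseteq S$ as above, and fix $i$ with $x_i+y_i<\infty$. Among the bases containing $K$, choose $B$ minimizing the real number
\[
f(B):=\mu(B)-x(B\setminus K).
\]
We may assume $i\in B$. Indeed, if $i\notin B$, apply \eqref{eq:perp} at $i$ to $x|_{E\setminus S}$ and the valuated circuit $C_{\mu/S}((B\setminus K)+i)$. This gives $j\in B\setminus K$ with $\mu(B-j+i)+x_j\le\mu(B)+x_i$. That is, $f(B-j+i)\le f(B)$, so we can replace $B$ by $B-j+i$.

Now apply \eqref{eq:perp} at $i$ to $y$ and $C^*_\mu(B-i)$. This gives $j\notin B$ with
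\[
\mu(B-i+j)+y_j\le\mu(B)+y_i .
\]
In particular $B-i+j$ is a basis, and it contains $K$ because $i\notin S$. Hence $f(B)\le f(B-i+j)$, which says
\[
\mu(B)+x_j\le\mu(B-i+j)+x_i .
\]
Adding the two inequalities gives $x_j+y_j\le x_i+y_i$, as \eqref{eq:perp} requires.
\end{proof}

\begin{cor}\label{cor:circuits}
A vector $x\in\TT^E\setminus\{\infty\}^E$ lies in $\ptrop(\mu)$ if and only if it is orthogonal to every valuated circuit of $\mu$. In particular, $\ptrop(\mu)$ contains the valuated cocircuits of $\mu$.
\end{cor}

\begin{proof}
Since $\mu\quot\mu$, the valuated circuits and cocircuits of $\mu$ are orthogonal by Proposition~\ref{prop:ab}. So ``only if'' is Lemma~\ref{lem:perp} with $y$ a valuated circuit, and the last sentence follows from ``if''. For ``if'', let $S=\{j:x_j=\infty\}$, and let $C_{\mu/S}(D)$ be a valuated circuit of $\mu/S$. The vector $x+C_\mu(K\cup D)$ is $\infty$ on $S$ and equals $x|_{E\setminus S}+C_{\mu/S}(D)$ off $S$. Hence $x|_{E\setminus S}\in\trop(\mu/S)$.
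\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bd}]
If $\mu\quot\nu$, then Proposition~\ref{prop:ab} and Lemma~\ref{lem:perp} show that each $x\in\ptrop(\mu)$ is orthogonal to every valuated circuit of $\nu$. So $x\in\ptrop(\nu)$ by Corollary~\ref{cor:circuits}. Conversely, if $\ptrop(\mu)\subseteq\ptrop(\nu)$, then Corollary~\ref{cor:circuits} shows that the valuated cocircuits of $\mu$ lie in $\ptrop(\nu)$, and hence are orthogonal to the valuated circuits of $\nu$. So $\mu\quot\nu$ by Proposition~\ref{prop:ab}.
\end{proof}

\section{Flag matroids and subdivisions}\label{sec:subdiv}

In \S\ref{sub:flagmat} we recognize flag matroids by the norms of the vertices of their polytopes. We prove the valuated counterpart, Theorem~\ref{thm:B}, in \S\ref{sub:vertices}, and deduce (b)$\iff$(c) in \S\ref{sub:bc}.

\subsection{Flag matroids}\label{sub:flagmat}

A sequence $\NN=(N_1,\dots,N_k)$ of matroids on $E$ is a \textbf{flag matroid} if each circuit of $N_q$ is a union of circuits of $N_p$ whenever $p<q$. Its ranks are then weakly increasing. For any sequence $\NN$ of matroids, the \textbf{base polytope} $Q(\NN)$ is the convex hull of the points $\be_{B_1}+\dots+\be_{B_k}$ with $B_p$ a basis of $N_p$.

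Sets $B_1,\dots,B_k$ of sizes $\br=(r_1\le\dots\le r_k)$ satisfy
\begin{equation}\label{eq:norm}\tag{N}
\|\be_{B_1}+\dots+\be_{B_k}\|^2=\sum_{p,q}|B_p\cap B_q|\le\rho(\br),
\quad\text{with equality if and only if }B_1\subseteq\dots\subseteq B_k .
\end{equation}

\begin{lem}\label{lem:sphere}
A sequence $\NN$ of matroids of weakly increasing ranks $\br$ is a flag matroid if and only if every vertex $v$ of $Q(\NN)$ satisfies $\|v\|^2=\rho(\br)$.
\end{lem}

\begin{proof}
Let $w\in\RR^E$ have distinct coordinates. By the greedy algorithm \cite[\S1.8]{Oxl11}, $N_p$ has a unique basis $B_p(w)$ of least weight, and $i\notin B_p(w)$ exactly when $i$ is the heaviest element of some circuit of $N_p$. The vertices of $Q(\NN)$ are the points $\sum_p\be_{B_p(w)}$ for such $w$. By \eqref{eq:norm}, the condition on vertices therefore says that $B_p(w)\subseteq B_q(w)$ for all $p<q$ and all such $w$.

If $\NN$ is a flag matroid, the heaviest element of a circuit of $N_q$ is also the heaviest element of a circuit of $N_p$, so these inclusions hold. Conversely, assume the inclusions, and let $i$ lie in a circuit $Z$ of $N_q$. Choose $w$ so that the elements of $Z-i$ are the lightest, followed by $i$. Then $i\notin B_q(w)$, so $i\notin B_p(w)$. Thus $i$ is the heaviest element of a circuit of $N_p$, and this circuit lies in $Z$.
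\end{proof}

\subsection{The vertices of the subdivision}\label{sub:vertices}

Let $\bmu=(\mu_1,\dots,\mu_k)$ be valuated matroids of weakly increasing ranks $\br$, with underlying matroids $\MM=(M_1,\dots,M_k)$.

\begin{defn}\label{def:subdiv}
For each tuple of bases, lift the point $\sum_p\be_{B_p}$ to height $\sum_p\mu_p(B_p)$. The lower faces of the convex hull of the lifted points project to the \textbf{cells} of a polyhedral subdivision $\Delta_\bmu$ of $Q(\MM)$.
\end{defn}

The lower face with inner normal $(u,1)$ comes from the tuples minimizing $\sum_p\mu_p^u(B_p)$, which are the tuples of $u$-optimal bases. So the cells of $\Delta_\bmu$ are the polytopes
\[
Q(\MM^u),\qquad\text{where } \MM^u:=(M_1^u,\dots,M_k^u)\text{ and } u\in\RR^E .
\]
As in any polyhedral subdivision, the vertices of each cell, and those of $Q(\MM)$, are vertices of $\Delta_\bmu$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
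Suppose that $\bmu$ is a valuated flag matroid, and let the cell $Q(\MM^u)$ be a single point $v$. Then each $\mu_p$ has a unique $u$-optimal basis $B_p$. If there were some $i\in B_p\setminus B_q$ with $p<q$, then \eqref{eq:Ex} would give a second $u$-optimal basis $B_p-i+j$ of $\mu_p$. So the $B_p$ are nested, and $\|v\|^2=\rho(\br)$ by \eqref{eq:norm}.

Now suppose that $\bmu$ is not a valuated flag matroid. Then for some $\mu=\mu_p$ and $\nu=\mu_q$ with $p<q$, there are bases $I$ of $\mu$ and $J$ of $\nu$ and an element $i\in I\setminus J$ such that
\begin{equation}\label{eq:fail}
\mu(I)-\mu(I-i+j)<\nu(J-j+i)-\nu(J)\qquad\text{for all }j\in J\setminus I .
\end{equation}
Here the left side may be $-\infty$ and the right side may be $\infty$. Set $u_i=0$, and for each $j\neq i$ choose a real number $u_j$ with
\[
u_j>\mu(I)-\mu(I-i+j)\ \text{ if } j\notin I,
\qquad\qquad
u_j<\nu(J-j+i)-\nu(J)\ \text{ if } j\in J .
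\]
Both constraints are present only when $j\in J\setminus I$, and then they are compatible by \eqref{eq:fail}. They say that
\begin{equation}\label{eq:strict}
\mu^u(I-i+j)>\mu^u(I)\ \text{ for all } j\notin I,
\qquad\qquad
\nu^u(J-j+i)>\nu^u(J)\ \text{ for all } j\in J .
\end{equation}

Let $I'$ and $J'$ be any $u$-optimal bases of $\mu$ and $\nu$. We claim that $i\in I'\setminus J'$. If $i\notin I'$, then $\mu\quot\mu$ gives $j\in I'\setminus I$ with
\[
\mu^u(I)+\mu^u(I')\ \ge\ \mu^u(I-i+j)+\mu^u(I'-j+i).
\]
If $i\in J'$, then $\nu\quot\nu$ gives $j\in J\setminus J'$ with
\[
\nu^u(J)+\nu^u(J')\ \ge\ \nu^u(J-j+i)+\nu^u(J'-i+j).
\]
In either line, the first term on the right exceeds the first term on the left by \eqref{eq:strict}, and the second is at least the second on the left by optimality. This contradiction proves the claim.

So no tuple of $u$-optimal bases is nested. By \eqref{eq:norm}, any vertex $v$ of the cell $Q(\MM^u)$ has $\|v\|^2<\rho(\br)$.
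\end{proof}

\subsection{Flag matroidal subdivisions}\label{sub:bc}

It remains to prove (b)$\iff$(c) in Theorem~\ref{thm:A}.

\begin{thm}\label{thm:bc}
Suppose that $\MM$ is a flag matroid. If $\bmu$ is a valuated flag matroid, then $\MM^u$ is a flag matroid for every $u\in\RR^E$. Conversely, if each cell of $\Delta_\bmu$ is the base polytope of some flag matroid, then $\bmu$ is a valuated flag matroid.
\end{thm}

\begin{proof}
If $\bmu$ is a valuated flag matroid, then all vertices of $Q(\MM^u)$ have squared norm $\rho(\br)$ by Theorem~\ref{thm:B}. So $\MM^u$ is a flag matroid by Lemma~\ref{lem:sphere}.

Conversely, suppose that each cell is the base polytope of a flag matroid, of any length and ranks. By Lemma~\ref{lem:sphere}, the vertices of any one cell have the same norm. Two cells that meet share a vertex, and $Q(\MM)$ is connected, so all vertices of $\Delta_\bmu$ have the same norm. Among them are the vertices of $Q(\MM)$, which have squared norm $\rho(\br)$ by Lemma~\ref{lem:sphere}. Now apply Theorem~\ref{thm:B}.
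\end{proof}

Proposition~\ref{prop:ab} and Theorems~\ref{thm:bd} and~\ref{thm:bc} together prove Theorem~\ref{thm:A}.

\begin{rem}
One could read (c) as a condition on the cells as polytopes, or as the condition that the labelled faces $\MM^u$ be flag matroids. Theorem~\ref{thm:bc} assumes the weaker version and concludes the stronger, so it covers both. The hypothesis that $\MM$ is a flag matroid serves only to identify the common norm in its proof. If the ranks $\br$ are weakly increasing and (c) asks for flag matroids of ranks $\br$, that hypothesis can be dropped.
\end{rem}

\begin{thebibliography}{DW92b}
\footnotesize

\bibitem[BEZ21]{BEZ21} M.~Brandt, C.~Eur, and L.~Zhang, \emph{Tropical flag varieties}, Adv. Math. 384 (2021), 107695. arXiv:2005.13727.

\bibitem[BGW03]{BGW03} A.~V. Borovik, I.~M. Gelfand, and N.~White, \emph{Coxeter Matroids}, Progress in Mathematics 216, Birkh\"auser, 2003.

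\bibitem[BLS26]{BLS26} M.-C. Brandenburg, G.~Loho, and B.~Smith, \emph{Quotients of M-convex sets and M-convex functions}, Combinatorial Theory 6 (2026), no.~1, Paper No.~14. arXiv:2403.07751.

\bibitem[DW92a]{DW92a} A.~W.~M. Dress and W.~Wenzel, \emph{Valuated matroids}, Adv. Math. 93 (1992), 214--250.

\bibitem[DW92b]{DW92b} A.~W.~M. Dress and W.~Wenzel, \emph{Perfect matroids}, Adv. Math. 91 (1992), 158--208.

\bibitem[Haq12]{Haq12} M.~M. Haque, \emph{Tropical incidence relations, polytopes, and concordant matroids}, 2012. arXiv:1211.2841.

\bibitem[JL24]{JL24} M.~Jarra and O.~Lorscheid, \emph{Flag matroids with coefficients}, Adv. Math. 436 (2024), 109396.

\bibitem[MT01]{MT01} K.~Murota and A.~Tamura, \emph{On circuit valuation of matroids}, Adv. in Appl. Math. 26 (2001), 192--225.

\bibitem[Mur03]{Mur03} K.~Murota, \emph{Discrete Convex Analysis}, SIAM, 2003.

\bibitem[Oxl11]{Oxl11} J.~Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

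\bibitem[Shi98]{Shi98} A.~Shioura, \emph{Minimization of an M-convex function}, Discrete Appl. Math. 84 (1998), 215--220.

\bibitem[Smi24]{Smi24} B.~Smith, \emph{Matroids over tropical extensions of tracts}, 2024. arXiv:2406.03167.

\bibitem[Spe08]{Spe08} D.~E. Speyer, \emph{Tropical linear spaces}, SIAM J. Discrete Math. 22 (2008), 1527--1558.

\end{thebibliography}

\end{document}
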